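\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}
\setlist[itemize]{itemsep=0pt,topsep=5pt}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The range of logarithmic equivalence for real and complex double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

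\begin{abstract}
\noindent
We compare real and complex double Hurwitz numbers when the genus $g$, the degree $d$, both ramification profiles and the signs of the $r$ simple branch points all vary. Whenever the real number is non-zero, we find the order of magnitude of the difference of the two logarithms. It follows that the numbers are logarithmically equivalent if and only if $g=o(r)$ and $\log d\sim\log r$. We also prove an existence theorem for real covers, and uniform estimates whose error is exponential in $r$ alone.
\end{abstract}

\section{Introduction}

Given $g\ge0$ and two partitions $\lambda,\mu$ of $d$, we write $H^\CC=H^\CC_g(\lambda,\mu)$ for the number of genus $g$ covers of $\CP^1$ with profiles $\lambda,\mu$ over $0,\infty$ and with
\[
 r=l(\lambda)+l(\mu)+2g-2
\]
further prescribed simple branch points. If $p$ of these points are positive and the other $q=r-p$ are negative, we may also count covers equipped with a real structure. This gives the real double Hurwitz number $H^\RR=H^\RR_g(\lambda,\mu;p)$. We always assume $d\ge2$ and $r\ge1$, and we put
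\[
 m=\min(d,r),\qquad M=\frac{l(\lambda)!\;l(\mu)!}{|\Aut\lambda|\,|\Aut\mu|}.
\]
So $M$ is the number of ways to write $\lambda$ and $\mu$ as ordered sequences.

Rau \cite{Rau} discovered that, under a parity condition, $H^\RR$ and $H^\CC$ become logarithmically equivalent when the genus is fixed and many ones are appended to fixed partitions. Our main result describes all sequences along which this happens. It also gives the true size of the error.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. If $d\ge3$, $r\ge2$ and $H^\RR\ne0$, then
\[
 c\Delta-C\ \le\ \log H^\CC-\log H^\RR\ \le\ C\Delta,
 \qquad \Delta=r+g\log d+r\log\frac dm .
\]
Along any sequence of data $(g,\lambda,\mu,p)$ with $H^\RR\neq0$ and $H^\CC\to\infty$, we have
\[
 \log H^\RR\sim\log H^\CC
 \quad\Longleftrightarrow\quad
 g=o(r)\ \text{ and }\ \log d\sim\log r .
\]
In this case both logarithms are equivalent to $r\log r$.
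\end{theorem}

The proof rests on estimates for the two numbers separately. We write $X\preceq Y$ if $X\le C^rY$ for an absolute constant $C$, and $X\asymp Y$ if $X\preceq Y\preceq X$. Let $o(\lambda)$ be the number of odd parts of $\lambda$, with the convention that $o(\lambda)=2$ if there are none. As in \cite{Rau}, let $\lambda_0$ list the odd numbers of odd multiplicity in $\lambda$. We define the integers
\[
 \delta=\tfrac12|o(\lambda)-o(\mu)|,\qquad
 \delta_0=\tfrac12\max\{0,\ l(\lambda_0)-o(\mu),\ l(\mu_0)-o(\lambda)\}.
\]
They satisfy $\delta_0\le\delta\le r/2$.

\begin{theorem}\label{thm:estimates}
The following estimates hold for all $g,\lambda,\mu,p$.
\begin{enumerate}
\item $H^\CC\asymp M\,d^{\,r+2g-1}$.
\item If $H^\RR\ne0$, then $m^{r+g}\preceq H^\RR\preceq M\,d^{\,g}\,m^r$.
\item If $H^\RR\ne0$ and $\min(p,q)\ge\delta$, then $H^\RR\asymp M\,d^{\,g}\,m^r$.
\end{enumerate}
\end{theorem}

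\begin{theorem}\label{thm:existence}
The number $H^\RR$ vanishes in the following two cases.
\begin{enumerate}
\item[(E)] All parts of $\lambda$ and $\mu$ are even, $g=0$, and $0<p<r$.
\item[(O)] Each of $\lambda,\mu$ consists of distinct odd parts, and $p\not\equiv\delta \bmod 2$.
\end{enumerate}
In all other cases with $\min(p,q)\ge\delta_0$, it is non-zero.
\end{theorem}

In particular, $\max_pH^\RR\asymp Md^gm^r$ without any hypothesis. The two bounds in (b) agree for every $p$ when $d/r$ is bounded. An error exponential in $r$ is unavoidable in any estimate that does not involve $p$ (Remark~\ref{rem:dependence}). For $\min(p,q)<\delta_0$ we give no criterion for non-vanishing: there the question contains a subset sum problem (Remark~\ref{rem:subsetsum}). Theorem~\ref{thm:main} holds in that range as well.

Let us compare this with earlier work. Logarithmic equivalence for Hurwitz-type counts was proved for polynomials in \cite{IZ} and for simple rational functions in \cite{ER}, by means of signed counts. For double Hurwitz numbers, Rau bounded $H^\RR$ from below, for all $p$, by the number $Z_g(\lambda,\mu)$ of so-called zigzag covers. Fix $\lambda,\mu$ and set
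\[
 h^\CC(g,k)=H^\CC_g((\lambda,1^k),(\mu,1^k)),\qquad
 h^\RR(g,k)=\min_pH^\RR_g((\lambda,1^k),(\mu,1^k);p).
\]

\begin{theorem}[{\cite[Theorem 5.10]{Rau}}]
Fix $g$ and assume $l(\lambda_0)+l(\mu_0)\le2$. As $k\to\infty$ through even integers,
\[
 \log Z_g((\lambda,1^k),(\mu,1^k))\sim2k\log k\sim\log h^\CC(g,k).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Ding}}]
For arbitrary fixed $g,\lambda,\mu$ we have $\log h^\RR(g,k)\sim2k\log k\sim\log h^\CC(g,k)$ as $k\to\infty$.
\end{theorem}

For growing genus, Ding, Li, Liu and Yan \cite[Theorem 1.4]{DLLY} obtained, under Rau's hypotheses, the bound $\log h^\RR(g,k)\ge(1-o(1))(2k+2g)\log k$. In these families, for large $k$, we have $\delta_0=0$, $m=d$ and $M\le4^d$, and neither (E) nor (O) occurs. Theorems~\ref{thm:estimates} and~\ref{thm:existence} therefore give the following.

\begin{corollary}
Fix arbitrary $\lambda,\mu$. For large $k$, uniformly in $g\ge0$,
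\begin{align*}
 \log h^\RR(g,k)&=(2k+3g)\log k+O(k+g),\\
 \log h^\CC(g,k)&=(2k+4g)\log k+O(k+g).
\end{align*}
\end{corollary}

For the complex numbers alone, finer asymptotics are known in special regimes, such as fixed genus with appended ones, fixed degree, or very high genus; see \cite{DYZ,Li,LT}.

Section~\ref{sec:complex} treats the complex numbers. In Section~\ref{sec:histories} we encode real covers by matchings and prove the upper bound in (b). Section~\ref{sec:schedules} shows that a single real cover gives rise to many others. Section~\ref{sec:counting} contains the explicit constructions. In Section~\ref{sec:asymptotics} we show that real covers are exponentially rare among complex ones and deduce Theorem~\ref{thm:main}.

\section{Double Hurwitz numbers}\label{sec:complex}

Throughout, $a=l(\lambda)$ and $b=l(\mu)$. Covers $\varphi\colon C\to\CP^1$ are connected, and $H^\CC$ counts their isomorphism classes with weight $1/|\Aut\varphi|$. A real structure is an antiholomorphic involution $\iota$ of $C$ lifting complex conjugation. The number $H^\RR$ counts classes of pairs $(\varphi,\iota)$ with weight $1/|\Aut(\varphi,\iota)|$. Equivalently,
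\begin{equation}\label{eq:realsum}
 H^\RR=\sum_{[\varphi]}\frac{\#\{\text{real structures on }\varphi\}}{|\Aut\varphi|}.
\end{equation}
An automorphism is determined by its action on the two sheets that meet above a simple branch point. So a cover has at most two automorphisms, and hence at most two real structures.

We often use, without further comment, the inequalities
\[
 j!\ge x^je^{-x}\quad(x>0),\qquad
 j_1!\cdots j_s!\ge s^{-j}j!\quad(j=j_1+\dots+j_s).
\]
For instance, the first one gives
\begin{equation}\label{eq:M}
 M\le\binom{d-1}{a-1}\binom{d-1}{b-1}\le e^{2m}(d/m)^{a+b-2}\preceq(d/m)^r .
\end{equation}

\begin{remark}\label{rem:graphs}
Consider connected graphs with $e$ edges and first Betti number $h$, equipped with a linear order of the half-edges at each vertex. Up to isomorphism there are at most $C^eh!$ of them. Indeed, cutting the edges outside a spanning tree leaves a plane tree with $e+h$ edges. To go back, one marks the first half-edge at each vertex, selects $2h$ leaves, and pairs them in one of at most $2^hh!$ ways.
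\end{remark}

The next proposition is a version, for factorizations, of the familiar decomposition of a map on a surface into a tree, a dual tree and $2g$ further edges. We need two special cases of the one-part formula of Goulden, Jackson and Vakil \cite[Theorem 3.1]{GJV}. In our normalization they read
\[
 H^\CC_0((d),\lambda)=\frac{(a-1)!\,d^{\,a-2}}{|\Aut\lambda|},\qquad
 H^\CC_g((d),(d))=d^{\,2g-2}\sum_{i=0}^{d-1}\Bigl(\frac{d-1}2-i\Bigr)^{2g}.
\]

\begin{proposition}\label{prop:complex}
We have $L\le H^\CC\le3^rL$, where
\[
 L=\frac M{ab}\,d^{\,r-2}\sum_{i=0}^{d-1}\Bigl(\frac{d-1}2-i\Bigr)^{2g}.
\]
In particular, Theorem~\ref{thm:estimates}(a) holds.
\end{proposition}

\begin{proof}
The number $d!\,H^\CC$ counts transitive tuples $(\sigma,\tau_1,\dots,\tau_r)$ in the symmetric group such that $\sigma$ has type $\lambda$, the $\tau_i$ are transpositions, and $\sigma'=\sigma\tau_1\cdots\tau_r$ has type $\mu$. Call a tuple standard if $\sigma\tau_1\cdots\tau_{a-1}$ and $\sigma\tau_1\cdots\tau_{a-1+2g}$ are $d$-cycles. Transitivity is then automatic, so the number of standard tuples is
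\[
 d!\,H^\CC_g((d),(d))\cdot dH^\CC_0((d),\lambda)\cdot dH^\CC_0((d),\mu)=d!\,L .
\]

In an arbitrary tuple, choose $a-1$ transpositions forming a spanning tree on the cycles of $\sigma$. Bring them to the front by moves $(\tau,\tau')\mapsto(\tau',\tau'\tau\tau')$. Now $\sigma\tau_1\cdots\tau_{a-1}$ is a $d$-cycle. It lies in the group generated by $\sigma'$ and the remaining transpositions. Hence $b-1$ of these form a spanning tree on the cycles of $\sigma'$, and we bring them to the back by the inverse moves. The result is standard. The original tuple can be recovered from it and the chosen positions, for which there are at most $3^r$ possibilities.

Finally, the sum in $L$ is at most $d(d/2)^{2g}$. By convexity it is at least $d((d^2-1)/12)^g\ge d(d/4)^{2g}$.
\end{proof}

\section{Real covers and histories}\label{sec:histories}

We describe real covers by sequences of involutions. This is a form of the real monodromy description found in \cite{GMR} and in the appendix of \cite{Ding}.

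A \emph{matching} is a set of disjoint edges on the vertex set $\{1,\dots,d\}$; we identify it with an involution. A \emph{state} is a pair $(I,J)$ of matchings, whose edges are called \emph{positive} and \emph{negative}, respectively. Its \emph{type} is the cycle type of $IJ$. The components of a state are paths and cycles with alternating signs, including single vertices and cycles on two vertices. The \emph{length} of a component is its number of vertices. A path of length $w$ contributes a part $w$ to the type, and a cycle of length $2w$ contributes two parts $w$.

A \emph{slot} of a state is a vertex together with a sign such that no edge of that sign meets the vertex. A path has two slots. Their signs are opposite if its length is odd, and equal if its length is even. (In the latter case the sign plays the role of the colour of an even edge in \cite{MR,Rau}.)

\begin{definition}
A \emph{history} consists of two sequences of matchings $I_0,\dots,I_p$ and $J_0,\dots,J_q$ such that
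\begin{itemize}
\item each \emph{step} $I_{i-1}\to I_i$ or $J_{i-1}\to J_i$ creates or deletes one edge,
\item $(I_0,J_0)$ has type $\lambda$ and $(I_p,J_q)$ has type $\mu$,
\item the union of all the matchings is connected.
\end{itemize}
The components of $(I_0,J_0)$ are the \emph{sources}, and those of $(I_p,J_q)$ are the \emph{sinks}. Isomorphisms are relabellings of the vertices.
\end{definition}

Steps of different signs do not constrain each other, so we may perform them in any relative order.

\begin{lemma}
The number of histories is $d!\,H^\RR$.
\end{lemma}

\begin{proof}
Given a real cover, number the $d$ sheets $U_i$ over the upper half plane. The points $0,\infty$ and the simple branch points cut $\RP^1$ into $p+1$ positive and $q+1$ negative intervals. Over each interval, $U_i$ is glued to $\iota(U_{I(i)})$ for some involution $I$. Conversely, any choice of involutions defines a possibly disconnected real cover with numbered sheets.

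The monodromy at a point between two intervals with involutions $I,I'$ is conjugate to $II'$. For a transposition $\tau$, the product $I\tau$ is an involution exactly when $\tau$ is an edge of $I$ or joins two fixed points of $I$. This gives the first two conditions. The third says that $C/\iota$ is connected. Since $r\ge1$, the involution $\iota$ has fixed points, so this is equivalent to connectedness of $C$. The weights agree by the orbit--stabilizer formula.
\end{proof}

A \emph{link} of a history is a signed edge together with a maximal run of consecutive matchings that contain it. It is \emph{permanent}, \emph{initial}, \emph{final} or \emph{transient} if the run contains, respectively, both ends of the sequence, only the first, only the last, or neither. Such a link accounts for $0$, $1$, $1$ or $2$ steps.

The permanent links form a state $P$, whose components we call \emph{segments}. Every other link joins two slots of $P$ of its own sign. By connectedness, all segments are paths, and their number $k$ satisfies $k\le\min(d,r+1)$.

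\begin{remark}\label{rem:links}
Conversely, suppose we are given a state $P$, two states of types $\lambda,\mu$ containing it, and a multiset of signed edges, each joining two slots of $P$ of its sign. If the union is connected, then these data are the links of a history. Namely, we delete the initial links, then create and delete the transient links one after another, and then create the final links.
\end{remark}

\begin{definition}
The \emph{graph} $\Gamma$ of a history has the sources and the sinks as vertices. Each segment gives an edge between the source and the sink that contain it. Each transient link gives an edge between the sources that contain its two endpoints.
\end{definition}

The length of a source or sink is the sum of the lengths of the adjacent segments. Connectedness of $\Gamma$ is equivalent to connectedness of the union of the links.

\begin{lemma}
The first Betti number of $\Gamma$ is $g$.
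\end{lemma}

\begin{proof}
Suppose there are $a'$ sources, $b'$ sinks and $\gamma$ transient links. Exactly $2a'-a$ sources are paths, so there are $k-2a'+a$ initial links. Similarly there are $k-2b'+b$ final links. Thus $r=2(k+\gamma-a'-b')+a+b$, that is, $g=k+\gamma-a'-b'+1$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $H^\RR\preceq Md^gm^r$.
\end{proposition}

\begin{proof}
It suffices to bound the number of isomorphism classes of histories. Choose a spanning tree of $\Gamma$. Suppose that it omits $h$ transient links and $g'=g-h$ segments; we may fix $h$. Erase the omitted transient links together with their steps. What remains has at most $k$ initial, $k$ final and $2k$ transient links. So its number of steps $r'=r-2h$ is at most $6m$. It is determined by the following data.
\begin{itemize}
\item Its graph, with the half-edges at each vertex ordered by walking along the source or sink. We add a bounded amount of information per vertex and half-edge: the kind of vertex or edge, the signs of the slots, the direction in which a segment is traversed, and the slot used by a transient link. By Remark~\ref{rem:graphs} there are $\preceq g'!$ possibilities.
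\item The lengths of the sources and sinks. There are at most $M$ possibilities.
\item The lengths of the $g'$ omitted segments. They are positive with sum at most $d$, which leaves at most $d^{g'}/g'!$ possibilities. The other segments form a forest in $\Gamma$, so their lengths are then determined.
\item The order of the steps. There are at most $r'!\preceq m^{r'}$ possibilities.
\end{itemize}
The total is $\preceq Md^{g'}m^{r'}$.

To restore the erased links, we choose the signs and positions of $2h$ steps and say which of them are creations. Then we name two slots for each creation and one slot for each deletion. This gives $\preceq k^{3h}\preceq d^hm^{2h}$ possibilities, as required.
\end{proof}

\section{Schedules}\label{sec:schedules}

In \cite[Lemma 5.6]{Rau}, factorial growth comes from arranging the vertices of a zigzag cover in a few groups that can be permuted freely. We use the same idea in a form that does not depend on zigzag covers.

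\begin{definition}
A \emph{schedule} with $K$ \emph{layers} is a sequence of states $S_0,\dots,S_K$ with connected union, where $S_0$ has type $\lambda$ and $S_K$ has type $\mu$. For each sign, each layer $S_{i-1}\to S_i$ either only creates edges or only deletes edges. In total, $p$ changes concern positive edges and $q$ concern negative edges.
\end{definition}

All our schedules have at most $12$ layers. We pad them with empty layers when necessary. Performing the changes of each layer one at a time, in any order, \emph{refines} a schedule to a history.

\begin{lemma}\label{lem:refine}
Given $N$ pairwise non-isomorphic schedules with $12$ layers, there are $\succeq N\,r!\,d!$ histories isomorphic to a refinement of one of them.
\end{lemma}

\begin{proof}
By connectedness, the automorphism group of a schedule acts freely on the vertices. It preserves the set of endpoints of the changed edges, so its order is at most $2r$. Relabelling therefore produces at least $Nd!/2r$ schedules.

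Record the number of changes for each layer and sign. This record has at most $(r+1)^{24}$ values, and we keep the schedules with the most frequent one. Each of them has at least $r!/24^r$ refinements, and is determined by any of these.
\end{proof}

The next theorem completes the proof of Theorem~\ref{thm:estimates}(b).

\begin{theorem}\label{thm:lower}
If $H^\RR\neq0$, then $H^\RR\succeq m^{r+g}$.
\end{theorem}

\begin{proof}
The case $d=2$ is trivial, so let $d\ge3$. We modify the links of one history, using Remark~\ref{rem:links}.

\emph{Step 1: transient links.} Choose a history with as few transient links as possible. Suppose a transient link of sign $\varepsilon$ is not a bridge of $\Gamma$. Then there is no permanent link of sign $\varepsilon$. For otherwise we could drop the transient link and replace the permanent one by an initial and a final link on the same edge. This would preserve $p$, $q$ and connectedness.

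Erase transient links that are not bridges, one at a time, until all remaining ones are bridges. Let $h_\varepsilon$ be the number of erased links of sign $\varepsilon$, and put
\[
 h=h_++h_-,\qquad g'=g-h,\qquad r'=r-2h .
\]
If $h_\varepsilon>0$, then $P$ has no edge of sign $\varepsilon$. Also $r'>0$, because otherwise $P$ would be a single path of length $d\ge3$ and would have edges of both signs.

The remaining transient links form a forest on the set of slots of $P$. Replace each tree of this forest by a path on the same slots. This preserves connectedness and the number of links of each sign. The new links are again bridges, since their number is still one less than the number of components left by removing them all. Taking alternate edges along the paths, we split them into two sets $X_1,X_2$ such that each $P\cup X_i$ is a state.

\emph{Step 2: segments.} Suppose some cycle of the graph consists of segments of length at least $3$. It alternates between sources and sinks. So we can lengthen and shorten its segments alternately by $2$, without changing the signs of the slots or the lengths of the sources and sinks. We repeat this until one of them has length at most $2$. After finitely many such operations, the segments of length at least $3$ form a forest. (If $h>0$ there are no such segments, and nothing is changed.)

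Extend this forest to a spanning tree $T$. It contains all transient links. The $g'$ segments outside $T$ are of three kinds only: a vertex, a positive edge, or a negative edge.

\emph{Step 3: regluing.} Let $S$ and $F$ be the first and the last state, and let $U$ be the set of vertices of the segments outside $T$. There are at least $g'!/3^{g'}$ permutations of these segments that preserve their kinds. Realize each one by an automorphism $\pi$ of $P$ which is the identity outside $U$, and consider
\[
 \Sigma_\pi=\bigl(S,\ P,\ P\cup X_1,\ P,\ P\cup X_2,\ P,\ \pi(F)\bigr).
\]
Its graph still contains $T$. Hence $\Sigma_\pi$ is a schedule, with $p-2h_+$ positive and $q-2h_-$ negative changes.

Fix an endpoint $v$ of a segment in $T$. We claim that if an isomorphism $\theta\colon\Sigma_\pi\to\Sigma_{\pi'}$ satisfies $\theta(U)=U$ and $\theta(v)=v$, then $\pi=\pi'$. Indeed, $\theta$ is an automorphism of $S$, $X_1$ and $X_2$. The map $\theta'=\pi'^{-1}\theta\pi$ is an automorphism of $F$ that agrees with $\theta$ outside $U$. An automorphism of a state that fixes a vertex fixes its component pointwise. Moving along $T$ from $v$, we find that $\theta$ is the identity on every source and $\theta'$ is the identity on every sink. This proves the claim.

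Under isomorphisms to a fixed $\Sigma_\pi$, the pair $(U,v)$ has at most $2^k\cdot2k$ possible images. By the claim, each isomorphism class contains at most that many of our schedules. So there are $\succeq g'!$ classes. Lemma~\ref{lem:refine} yields $\succeq g'!\,r'!\,d!$ histories with $r'$ steps. If $h_\varepsilon>0$, their sequence of sign $\varepsilon$ passes through the empty matching.

\emph{Step 4: the missing steps.} At the first occurrence of the empty matching, insert any sequence of $2h_\varepsilon$ steps that leads back to it. The old history and the inserted sequence can be read off from the result.

To count such sequences, put $u=\lceil m/4\rceil$. Create $u$ disjoint edges one by one, delete them in any order, and repeat; the last round may be shorter. At each creation more than $d/2$ vertices are free, so there are at least $d^2/16$ choices. The deletions can be ordered in at least $(u/e)^{h_\varepsilon}e^{-u}$ ways. This gives $\succeq m^{3h_\varepsilon}$ sequences. Altogether,
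\[
 H^\RR\succeq g'!\,r'!\,m^{3h}\succeq m^{g'+r'+3h}=m^{r+g}.\qedhere
\]
\end{proof}

\section{Counting schedules}\label{sec:counting}

We now prove Theorem~\ref{thm:existence} and Theorem~\ref{thm:estimates}(c). Reversing a history exchanges $\lambda$ and $\mu$, and we use this symmetry freely. Recall that $2\delta\le r$ for all data: if $\delta>0$, then $2\delta\le\max(a,b)-1$. We begin with the two obstructions.

\begin{proposition}\label{prop:vanishing}
In the cases (E) and (O) there is no history.
\end{proposition}

\begin{proof}
In case (E), the graph $\Gamma$ is a tree and all sources and sinks have even length. Removing leaves one at a time shows that all segments have even length. So the two slots of each segment have the same sign. By connectedness, all steps have the same sign.

In case (O), all sources and sinks are paths of odd length. The number of positive slots thus changes from $a$ to $b$. Each positive step changes it by $\pm2$, so $p\equiv(a-b)/2\equiv\delta\bmod2$.
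\end{proof}

\begin{definition}
The data $(g,\lambda,\mu,p)$ are \emph{admissible} if $\min(p,q)\ge\delta$, case (E) does not occur, and $p\equiv\delta\bmod 2$ whenever all parts of $\lambda$ and $\mu$ are odd.

A \emph{marked} schedule is a schedule whose sources and sinks are paths, together with length-preserving bijections from the sources to the parts of $\lambda$ and from the sinks to the parts of $\mu$. Here equal parts are regarded as distinguishable.
\end{definition}

\begin{lemma}\label{lem:line}
Consider admissible data for which both $\lambda$ and $\mu$ have an odd part; we allow $r=0$. There is a history whose sources and sinks are paths. If $d\ge100r$, there are $\succeq a!\,b!\,d^g$ isomorphism classes of marked schedules with $10$ layers.
\end{lemma}

\begin{proof}
For $r=0$ take a single path. Otherwise, assume $o(\lambda)\le o(\mu)$ and put $t=o(\lambda)-1$. Let $n_e$ be the total number of even parts, so that
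\[
 r=2\delta+n_e+2t+2g .
\]

\emph{Choices.} Set aside an odd part $\lambda_*$ of $\lambda$ and $2\delta+1$ odd parts of $\mu$. Choose a bijection between the remaining odd parts of $\lambda$ and those of $\mu$. This gives $t$ \emph{pairs} $(x,y)$. We also take $g$ symbols, called \emph{handles}. By admissibility we can give a sign to each even part, pair and handle so that $p-\delta$ of them are positive, when pairs and handles are counted twice.

For each pair, take a \emph{side path} of odd length $w$. Either the pair is \emph{closed}, meaning $w=\min(x,y)$, or it is \emph{open}, meaning $w\le\min(x,y)/2$. Each open pair uses up one handle. The non-zero numbers among $x-w$ and $y-w$ are even, and we call them \emph{remainders}. A remainder gets the sign of its pair, except that the remainder $y-w$ of an open pair gets the sign of its handle. A closed pair with $x=y$ has no remainder and is called \emph{idle}.

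Let $\Pi$ be a path on the other $\ell=d-\sum w$ vertices; note that $\ell$ is odd. Read $\Pi$ starting from its positive slot. The edge after the $i$-th vertex is then positive exactly when $i$ is even. Cut $\Pi$ into \emph{source pieces} with the following lengths: first the positive even parts of $\lambda$ and the positive remainders $x-w$, in any order; then $\lambda_*$; then the negative ones, in any order. Both slots of an even piece have the sign of that piece. We define \emph{sink pieces} in the same way from $\mu$ and the remainders $y-w$. The place of $\lambda_*$ is taken by the $2\delta+1$ odd parts set aside, in any order.

\emph{Layers.} The first state consists of the source pieces and the side paths, where each remainder $x-w$ is attached to its side path by an edge of its sign. It has type $\lambda$. We continue as follows.
\begin{itemize}[leftmargin=3.2em]
\item[1--4.] For each sign, order the idle pairs of that sign. Form a chain of edges through the slots of that sign of $\lambda_*$ and of their side paths, in this order. Create and delete the odd-numbered edges of the chains, and then the even-numbered ones.
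\item[5.] Detach the remainders $x-w$ from the side paths.
\item[6.] Join the source pieces to form $\Pi$.
\item[7--8.] Let $g_+,g_-$ be the numbers of unused handles of each sign. Delete $g_+$ positive edges in the first half of $\Pi$ and $g_-$ negative edges in the second half. Then join the blocks to a path again. In doing so, permute the blocks between consecutive positive cuts arbitrarily, and likewise those between consecutive negative cuts.
\item[9.] Cut the new path into the sink pieces.
\item[10.] Attach each remainder $y-w$ to its side path by an edge of its sign.
\end{itemize}
The last state has type $\mu$, and the union is connected. Each even part causes one change of its sign. Each remainder, idle pair and unused handle causes two. The cuts between the $2\delta+1$ odd sink pieces cause $\delta$ changes of each sign. So the totals are $p$ and $q$.

For the existence statement, keep all pairs closed and omit layers 7 and 8. Instead, for each handle, change one edge of its sign and change it back. This is possible since $d\ge2$.

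\emph{Counting.} Let $d\ge100r$. Fix the bijection, and fix a choice of signs. Call a pair large if $\min(x,y)\ge d/r$. Open $h$ large pairs, where $h$ is the minimum of $g$ and the number of large pairs. Each has at least $d/8r$ choices of $w$.

In the construction we order $n_e+t+h+2\delta+1=a+b-1-t+h$ objects within seven groups. The number of ways to do so is
\[
 \succeq(a+b-1-t)!\,h!\succeq(a+b-1-t)!\,r^h .
\]

If $h<g$, all large pairs are open. The side paths of the other pairs have total length at most $td/r\le d/2$. Those of the open pairs take at most half of the remaining vertices. Hence $\ell\ge d/4$, and each half of $\Pi$ has at least $d/20$ edges of each sign. Since $g\le d/200$, layers 7 and 8 offer at least
\[
 \frac{(d/40)^{g_\varepsilon}}{g_\varepsilon!}\,(g_\varepsilon-1)!
\]
choices for each sign with $g_\varepsilon>0$. Together these are $\succeq d^{\,g-h}$ choices.

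Thus each of the $t!$ bijections gives $\succeq(a+b-1-t)!\,d^g$ marked schedules. They are pairwise non-isomorphic. Indeed, after layer 6 the path $\Pi$ is the component containing $\lambda_*$, and it is oriented by its slots. The other components are the side paths, and the markings recover the bijection from them. All remaining choices can be read off from the states. The total is $\succeq a!\,b!\,d^g$.
\end{proof}

\begin{proposition}\label{prop:admissible}
For admissible data with $d\ge3$, there is a history whose sources and sinks are paths, and $H^\RR\succeq Md^gm^r$.
\end{proposition}

\begin{proof}
We show that such a history exists, and that for $d\ge200r$ there are $\succeq a!\,b!\,d^g$ classes of marked schedules with $12$ layers. This suffices. For $d\ge200r$, forgetting the markings leaves $\succeq Md^g$ classes, and Lemma~\ref{lem:refine} applies. For $d<200r$ we have $Md^gm^r\preceq m^{r+g}$ by \eqref{eq:M}, and Theorem~\ref{thm:lower} applies.

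By Lemma~\ref{lem:line} and symmetry, we may assume that all parts of $\lambda$ are even. In the first two cases below we apply that lemma to data with the same $\delta$, with degree at least $d/2$, and with $r'=r-j$ for some $j\ge1$. We then add $j$ changes whose signs are arbitrary. The admissible values of $p'$ run from $\delta$ to $r'-\delta$ in steps of at most $2$. So every $p$ between $\delta$ and $r-\delta$ can be reached.

\emph{Case 1: $\mu$ has odd parts.} Let $y$ be the smallest one. There are at least two, so $y\le d/2$. Choose a sequence $e_1,\dots,e_j$ of parts of $\lambda$, using no part twice, such that
\[
 e_1+\dots+e_{j-1}<y<e_1+\dots+e_j .
\]
Remove $y$ from $\mu$, and replace $e_1,\dots,e_j$ by the single odd part $x=e_1+\dots+e_j-y$. Our convention for $o(\lambda)$ ensures that $\delta$ is unchanged.

Take a history or marked schedule for these data. Add a path $Q$ of odd length $e_j-x$, and paths of lengths $e_1,\dots,e_{j-1}$ with slots of any prescribed signs. At the start, $Q$ is attached to the source $x$ by an edge of either sign, and a new first layer deletes this edge. A new last layer attaches the paths $e_1,\dots,e_{j-1}$ one after another on the positive or negative side of $Q$, according to their signs. This produces the sink $y$.

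If the positive signs are assigned first, the sequence $e_1,\dots,e_j$ can be recovered from the result. So can the smaller schedule. Each ordering of the parts of $\lambda$ begins with exactly one such sequence, so $\sum(a-j)!=a!$. This gives the required count.

\emph{Case 2: all parts are even and $g\ge1$.} Let $x,y$ be the largest parts of $\lambda,\mu$. Both are at least $d/r$. Choose an odd $w\le\min(x,y)/2$; for $d\ge200r$ there are at least $d/8r$ choices. Apply Lemma~\ref{lem:line} in genus $g-1$, with $x,y$ replaced by $x-w,y-w$. Add a path of length $w$. A new first layer detaches it from the odd source, and a new last layer attaches it to the odd sink. Here $j=2$, and both signs are arbitrary. Omitting the two new layers leaves two components, so each class is obtained at most twice.

\emph{Case 3: all parts are even and $g=0$.} Here all steps have the same sign. Take sources whose slots have this sign, join them to a single path in any order, and cut it into the sinks in any order. This gives at least $a!\,b!/2$ classes.
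\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence} and Theorem~\ref{thm:estimates}(c)]
By Proposition~\ref{prop:vanishing} we may exclude (E) and (O). For $d=2$, start from any state of type $\lambda$ and perform the only possible steps. The type alternates between $(2)$ and $(1,1)$, and $r\equiv a+b\bmod 2$, so we obtain a history. The estimate is then trivial.

Let $d\ge3$ and $s=\min(p,q)$. By Propositions~\ref{prop:upper} and~\ref{prop:admissible}, only non-admissible data remain. We use the following observation. Let $w$ be odd. A sink that is a path of length $2w$ can be turned into two parts $w,w$ by one further step of either sign. One either joins its two slots, or deletes its middle edge, which has the opposite sign.

\emph{Suppose $\delta_0\le s<\delta$.} Assume $o(\lambda)<o(\mu)$. The partition $\mu$ contains $(o(\mu)-l(\mu_0))/2\ge\delta-s$ disjoint pairs of equal odd parts. Merge $\delta-s$ of these pairs into even parts, and lower the larger of $p,q$ by $\delta-s$. The new data have $\delta'=s$ and $r'\ge2s$, and they contain both even and odd parts. So they are admissible. Proposition~\ref{prop:admissible} and the observation give a history for the original data.

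\emph{Suppose $s\ge\delta$.} Then all parts are odd and $p\not\equiv\delta\bmod2$. Since $r$ is even, $s\ge\delta+1$. As (O) is excluded, some part $w$ is repeated, say in $\mu$. Merge two copies of $w$ and lower the larger of $p,q$ by one. The new data have $\delta'\le\delta+1$, and we claim that they are admissible. This is clear unless $p=q=\delta+1$. In that case $r'=2\delta+1$, which forces $\delta'\le\delta$.

The new part $2w$ occurs only once, so it is a path in every history. By the observation, $H^\RR$ is at least the real Hurwitz number of the new data. Since $M'\ge M/b$, Proposition~\ref{prop:admissible} gives $H^\RR\succeq Md^gm^r$.
\end{proof}

\begin{remark}\label{rem:dependence}
Take $g=0$, $\lambda=(d)$ and $\mu=(1,2,4,6,\dots,2r)$, so that $\delta=0$. A history cuts one odd path into $r+1$ pieces, with exactly $p$ even pieces on the positive side of the piece of length $1$. Hence $H^\RR=r!\,p!\,q!$. The values for different $p$ differ by a factor as large as $\binom r{\lfloor r/2\rfloor}$. So the error $C^r$ in Theorem~\ref{thm:estimates}(c) cannot be made subexponential by any formula independent of $p$.
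\end{remark}

\begin{remark}\label{rem:subsetsum}
Let $\lambda$ consist of $a\ge6$ distinct odd parts greater than $1$, and let $\mu=(A,B,2)$ with $A>B>2$ even. Take $g=0$ and $q=(a-6)/2=\delta_0-2$. Then $H^\RR\ne0$ if and only if $\lambda$ splits into two groups of at least three parts each, with sums $A+1$ and $B+1$.

Indeed, the number of negative slots must drop from $a$ to at most $6$. So all negative steps are creations, and all slots of the sinks are negative. The two vertices of the sink of length $2$ therefore never meet a negative edge. By connectedness they are two separate segments. Removing this sink splits the tree $\Gamma$ in two. On each side the total length of the sources exceeds that of the sinks by one. Since $1$ is not a part of $\lambda$, each side contains one of $A,B$. The vertices of its sources end with three negative slots, so there are at least three sources.

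Conversely, let $x_1,\dots,x_j$ be one of the groups. Join $x_3,\dots,x_j$ to one odd path. Cut off the vertex carrying the negative slot of $x_2$. Join the rest of $x_2$ by positive edges to $x_1$ and to that odd path. Do this for both groups, and join the two single vertices by a positive edge.
\end{remark}

\section{Tropical covers and asymptotics}\label{sec:asymptotics}

For $H^\RR\neq0$, Theorem~\ref{thm:estimates} and \eqref{eq:M} give
\begin{equation}\label{eq:ratio}
 d^g(d/m)^{r-1}\ \preceq\ H^\CC/H^\RR\ \preceq\ d^g(d/m)^{3r}.
\end{equation}
To obtain Theorem~\ref{thm:main}, we must still show that the quotient is always at least exponential in $r$. For this we use tropical covers.

Let $\mathcal G$ be the set of connected acyclic directed graphs with three-valent vertices $1,\dots,r$, with incoming ends marked by the parts of $\lambda$ and outgoing ends marked by the parts of $\mu$. Ends are weighted by their parts, and inner edges carry positive integer weights $\omega(e)$. At each vertex the incoming and outgoing weights have the same sum. Such a graph $G$ has first Betti number $g$. Put
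\[
 \mult(G)=2^{-s(G)}\prod_{e\text{ inner}}\omega(e),
\]
where $s(G)$ is the number of pairs of parallel edges of equal weight.

Let $\Omega$ be the set of pairs $(G,t)$ with $G\in\mathcal G$ and $t\in[0,1]^r$ such that $t_u<t_v$ for each inner edge $u\to v$. We equip $\Omega$ with the measure $\nu$ given by $\mult(G)$ times Lebesgue measure. The correspondence theorem of Cavalieri, Johnson and Markwig \cite{CJM} says that, for $t$ with distinct coordinates, the sum of $\mult(G)$ over all $(G,t)\in\Omega$ equals $|\Aut\lambda||\Aut\mu|H^\CC$. Hence
\begin{equation}\label{eq:mass}
 \nu(\Omega)=|\Aut\lambda|\,|\Aut\mu|\,H^\CC .
\end{equation}
Call an inner edge \emph{simple} if no other edge is parallel to it. At most $2g$ inner edges are not simple.

\begin{lemma}\label{lem:twist}
Let $f(G)=\prod_{e\text{ simple}}\min(1,8/\omega(e))$. Then
\[
 \frac{H^\RR}{H^\CC}\le\frac2{\nu(\Omega)}\int_\Omega f\,d\nu .
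\]
\end{lemma}

\begin{proof}
Choose the simple branch points with distinct absolute values, and separate them by circles centred at $0$. Over the annulus containing a branch point, a cover consists of cylinders and one pair of pants. The pairs of pants are the vertices of its tropical cover, and the chains of cylinders are the edges. We match the branch points with the vertices in the order given by $t$.

A pair of pants with labelled boundary circles is determined, as a cover, by its three weights, up to unique isomorphism. Along an inner edge $e$ there are $\omega(e)$ gluings, permuted simply transitively by the deck rotations of the circle. So the marked covers with graph $G$ are counted by the $\prod\omega(e)$ tuples of gluings, each with weight $2^{-s(G)}$.

A real structure preserves each pair of pants, and there are at most two possibilities for its restriction to it. If $e$ is simple, the real structure also preserves the two circles glued along $e$. It acts on them by reflections, and the gluing must intertwine these. Two gluings that intertwine the same reflections differ by a rotation of order at most $2$. So there is a set of at most $8$ gluings along $e$, independent of the other gluings, outside of which no real structure exists.

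Thus the proportion of tuples that admit a real structure is at most $f(G)$. Now apply \eqref{eq:realsum} and integrate over $t$.
\end{proof}

It remains to see that almost all tropical covers have many edges of large weight. We use a local replacement argument of the kind that goes back to Kesten's pattern theorem \cite{Kes}.

\begin{theorem}\label{thm:rare}
There are absolute constants $c,C>0$ such that $H^\RR\le Ce^{-cr}H^\CC$ for all data with $d\ge3$.
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} First fix $d\ge3$ and put $D=\binom d2$. Proposition~\ref{prop:complex} gives $H^\CC\ge c_dD^r$. A non-empty matching commutes with at most $D-1$ transpositions, and two consecutive matchings of a history are never both empty. Hence $H^\RR\le C_d(D(D-1))^{r/2}$. This proves the theorem for bounded $d$.

By \eqref{eq:ratio}, the theorem also holds for bounded $r$, and whenever $g\log d\ge Kr$ for a suitable absolute constant $K$. So we assume that $d^g\le e^{Kr}$, and that $d$ and $r$ exceed constants to be chosen last. Then $g/r$ is as small as we wish. In particular $r\le4d$.

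Put $\zeta=10^{-5}$. Divide $[0,1]$ into $W$ equal intervals, called \emph{windows}. An inner edge $u\to v$ \emph{crosses} a window if the window lies in $[t_u,t_v]$. The edge is \emph{short} if it crosses no window, and \emph{heavy} if its weight is at least $16$. We choose first $W$ and then a small constant $\eta>0$. We bound the integral in Lemma~\ref{lem:twist} on three sets that cover $\Omega$.

\emph{Step 2: many short or heavy edges.} The weights of $G$ are determined by those of the $g$ edges outside a spanning tree. By Remark~\ref{rem:graphs}, $|\mathcal G|\preceq r!\,(a+b)!\,g!\,d^g$. Moreover $f(G)\mult(G)\preceq d^{2g}$ and $g!\le(4d)^g$. Using $d^g\preceq1$, Theorem~\ref{thm:estimates}(a) and \eqref{eq:mass}, we get
\[
 \sum_Gf(G)\mult(G)\preceq r!\,(a+b)!\preceq\nu(\Omega).
\]
If more than $\zeta r$ edges are short, then at least $\zeta r/2$ edges of a fixed spanning tree satisfy $|t_u-t_v|<2/W$. For given $G$ and $W\ge4$, such $t$ have volume at most $2^r(4/W)^{\zeta r/2}$. Fix $W$ so large that these pairs $(G,t)$ contribute at most $2^{-r}\nu(\Omega)$.

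If more than $\eta r$ edges are heavy, then $f(G)\le2^{-\eta r+2g}\le2^{-\eta r/2}$. These pairs contribute at most $2^{-\eta r/2}\nu(\Omega)$.

Let $\Omega_0$ be the set of pairs with at most $\zeta r$ short and at most $\eta r$ heavy edges. Since $f\le1$, it suffices to prove $\nu(\Omega_0)\le2^{-\eta r}\nu(\Omega)$.

\emph{Step 3: finding sites.} Put $N=5000W$, assume $\eta\le1/(100N)$, and let $(G,t)\in\Omega_0$. Root a spanning tree on the vertices $1,\dots,r$ at a leaf. Repeatedly cut off a minimal subtree of descendants with at least $N$ vertices, and add what is left at the end to the last one. This divides the vertices into connected \emph{blocks} of sizes between $N$ and $3N$.

The blocks themselves form a tree, so at least half of them, hence at least $r/(6N)$, meet at most two tree edges leading to other blocks. Among these, discard the blocks that meet an inner edge outside the spanning tree, contain a heavy edge, or contain more than $N/1000$ short edges. This discards at most $2g+\eta r+r/(100N)$ blocks. At least $r/(10N)$ remain.

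We claim that each remaining block $X$ contains a \emph{site}. By this we mean a subtree with at least $40$ vertices such that all inner edges leaving it lie in $X$ and cross a common window.

One or two inner edges leave $X$. Let the \emph{spine} be the path in $X$ between their endpoints, possibly a single vertex. For $v\in X$ off the spine, let $X_v$ consist of $v$ and the vertices that $v$ separates from the spine. Exactly one inner edge leaves $X_v$. If $|X_v|\ge40$ and this edge is not short, then $X_v$ is a site.

Otherwise at most $N/1000$ vertices off the spine have $|X_v|\ge40$. Call these and the spine vertices \emph{central}. All other vertices lie in subtrees of size at most $39$ attached to central vertices, at most two to each. So there are at least $N/79$ central vertices. The number of spine edges that are not short is therefore at least
\[
 N/79-2N/1000-1\ge N/100=50W .
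\]
Some $41$ of them cross the same window. The part of $X$ between the first and the last of these is a site. This proves the claim. We fix one site and its window in each remaining block.

\emph{Step 4: replacing sites.} A site with $n$ vertices is adjacent to $n+2\ge42$ outside edges, counting ends. Replace it by a directed path on the same $n$ vertices which first joins the incoming edges one at a time and then splits off the outgoing ones. At least $21$ edges are incoming or at least $21$ are outgoing, so the path contains a heavy edge. Give its vertices any increasing coordinates in the window. These choices have volume at least $W^{-3N}/(3N)!$.

The result lies in $\Omega$. The number $s(G)$ is unchanged, and the multiplicity drops by a factor of at most $16^{3N}$. Replacements in different blocks do not interfere.

Perform this replacement at any $j=\lceil\eta r\rceil$ of the sites. The new graph has at most $(3N+1)j$ heavy edges. To undo the operation, we choose one heavy edge in each new path; there are at most $2^{(3N+1)j}$ choices for this set. For each chosen edge we specify the connected set of at most $3N$ vertices around it, and the old tree on this set. The number of possibilities per edge is bounded in terms of $N$, and the old weights are determined by balancing. Finally we specify the old coordinates of these vertices, which range over a set of volume at most $1$.

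Exchanging old and new coordinates preserves Lebesgue measure. Counting in both directions therefore gives
\[
 \binom{\lceil r/(10N)\rceil}{j}\,\nu(\Omega_0)\le B^j\,\nu(\Omega),
\]
where $B\ge1$ depends only on $N$. Choose $\eta=1/(100NB)$. For large $r$ we have $j\le2\eta r$, so the binomial coefficient is at least $(20N\eta)^{-j}=(5B)^j$. Hence $\nu(\Omega_0)\le5^{-j}\nu(\Omega)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=\log H^\CC-\log H^\RR$. The bound $X\le C\Delta$ follows from \eqref{eq:ratio}. For $r\ge2$, the same formula and Theorem~\ref{thm:rare} give
\[
 X\ge g\log d+\frac r2\log\frac dm-C_1r,\qquad X\ge c_2r-C_2 .
\]
A convex combination with small weight on the first inequality yields $X\ge c\Delta-C$.

Now consider a sequence with $H^\RR\ne0$ and $H^\CC\to\infty$. Since $H^\CC\le1$ when $d=2$ or $r=1$, we may assume $d\ge3$ and $r\ge2$. Also $r\log d\to\infty$. The sum in Proposition~\ref{prop:complex} is at least $d-2$, and $ab\le r^2$, so $H^\CC\ge d^{\,r-1}/(3r^2)$. Together with Theorem~\ref{thm:estimates}(a) and \eqref{eq:M}, this shows that $\log H^\CC$ eventually lies between two positive constant multiples of $r\log d$.

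Hence $\log H^\RR\sim\log H^\CC$ if and only if $\Delta=o(r\log d)$, that is,
\[
 d\to\infty,\qquad g=o(r),\qquad\log m\sim\log d .
\]
If $g=o(r)$, then $r\le2d+2g$ gives $r\le3d$ eventually. In view of $r\log d\to\infty$, the other two conditions are then equivalent to $\log d\sim\log r$. In this case $\log M=o(r\log r)$ by \eqref{eq:M}, and Theorem~\ref{thm:estimates}(a) gives $\log H^\CC\sim r\log r$.
\end{proof}

\begin{remark}
Zigzag covers do not account for the whole range, even where they exist. Take $g=0$, $\lambda=(d)$ and $\mu=(1^d)$ with $d$ odd. By Theorems~\ref{thm:main} and~\ref{thm:existence}, $\log H^\RR\sim d\log d$ for every choice of $p$. A zigzag cover of this type is a string without bends carrying $(d-1)/2$ forks. Counting the orders of its vertices gives $Z_0(\lambda,\mu)=(d-2)!!$, whose logarithm is only half as large.
\end{remark}

\begin{thebibliography}{DLLY26}

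\bibitem[CJM10]{CJM}
R.~Cavalieri, P.~Johnson and H.~Markwig.
\emph{Tropical Hurwitz numbers}.
J. Algebraic Combin. 32 (2010), 241--265.

\bibitem[Din20]{Ding}
Y.~Ding.
\emph{On the lower bounds for real double Hurwitz numbers}.
arXiv:2010.00899.

\bibitem[DLLY26]{DLLY}
Y.~Ding, K.~Li, H.~Liu and D.~Yan.
\emph{The uniform asymptotics for real double Hurwitz numbers with triple ramification II: lower bounds and asymptotics}.
arXiv:2602.04191.

\bibitem[DYZ17]{DYZ}
B.~Dubrovin, D.~Yang and D.~Zagier.
\emph{Classical Hurwitz numbers and related combinatorics}.
Mosc. Math. J. 17 (2017), 601--633.

\bibitem[ER17]{ER}
B.~El~Hilany and J.~Rau.
\emph{Signed counts of real simple rational functions}.
arXiv:1712.05639.

\bibitem[GJV05]{GJV}
I.~P.~Goulden, D.~M.~Jackson and R.~Vakil.
\emph{Towards the geometry of double Hurwitz numbers}.
Adv. Math. 198 (2005), 43--92.

\bibitem[GMR14]{GMR}
M.~Guay-Paquet, H.~Markwig and J.~Rau.
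\emph{The combinatorics of real double Hurwitz numbers with real positive branch points}.
arXiv:1409.8095.

\bibitem[IZ18]{IZ}
I.~Itenberg and D.~Zvonkine.
\emph{Hurwitz numbers for real polynomials}.
Comment. Math. Helv. 93 (2018), 441--474.

\bibitem[Kes63]{Kes}
H.~Kesten.
\emph{On the number of self-avoiding walks}.
J. Math. Phys. 4 (1963), 960--969.

\bibitem[Li26]{Li}
X.~Li.
\emph{Combinatorics and asymptotic behavior for double Hurwitz numbers}.
arXiv:2604.26323.

\bibitem[LT26]{LT}
B.~Louf and L.~Teyssier.
\emph{Very high genus double Hurwitz numbers via mixing times}.
arXiv:2610.16818.

\bibitem[MR14]{MR}
H.~Markwig and J.~Rau.
\emph{Tropical real Hurwitz numbers}.
arXiv:1412.4235.

\bibitem[Rau19]{Rau}
J.~Rau.
\emph{Lower bounds and asymptotics of real double Hurwitz numbers}.
Math. Ann. 375 (2019), 895--915.

\end{thebibliography}

\end{document}
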